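\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\D}{\partial}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{The Green function of the ball for higher spin Laplace operators}
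\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the Green function of the ball for the higher spin Laplace operator and, more generally, for the conformally invariant operator of any real order $2s>0$ on functions with values in any irreducible representation of the orthogonal group. The answer is a closed formula, in which a product of first-order operators, one for each column of the Young diagram, is applied to the incomplete beta function of Boggio's formula. The Dirichlet problem is well posed exactly when the constant in this formula is finite, a range which includes systems that are not strongly elliptic. The fundamental solution is recovered by letting the radius tend to infinity. We also decompose the polynomial null solutions, and treat the orders at which ellipticity fails.
\end{abstract}

\section{Introduction}
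The subject of this paper is the Dirichlet problem for conformally invariant operators on tensor fields. The model case is the higher spin Laplace operator
\[
\mcD_k=\Delta_x-\frac{4}{2k+m-2}\Big(\inner{u,\D_x}-\frac{|u|^2}{2k+m-4}\inner{\D_u,\D_x}\Big)\inner{\D_u,\D_x},
\]
which acts on functions of $x\in\mR^m$ with values in the space $\mcH_k$ of $k$-homogeneous harmonic polynomials in $u$. De Bie, Eelbode and Roels \cite{DER} proved that it is elliptic for $m>4$, decomposed its polynomial kernel and, as their main result, found its fundamental solution
\begin{equation}\label{ek}
e_k(x)=\frac{(2k+m-4)\Gamma(\frac m2-1)}{4(4-m)\pi^{m/2}}\,|x|^{2-m}R(x).
\end{equation}
Here $R(x)$ is the action on the values of the reflection in $x^\perp$. This kernel also appears in earlier work of Erdmenger and Osborn \cite{EO}.

On the whole space the theory is now well developed. Ding, Walter and Ryan \cite{DWR} obtained operators of higher order on $\mcH_k$, with their fundamental solutions. Eelbode, Raeymaekers and Roels \cite{ERR} made Branson's second-order operators \cite{Br} explicit for fields of mixed symmetry and found a part of their polynomial kernel. The Fourier transform of the kernels $|x|^{2s-m}R(x)$ was computed by Fischmann and {\O}rsted \cite{FO} for forms, and by Arends, Bang-Jensen and Frahm \cite{ABF} for self-dual representations, up to normalisation.

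Less is known in the presence of a boundary. Ding, Nguyen and Ryan \cite{DNR1,DNR2} studied the equation $\mcD_kf=0$ on the ball and the half-space by means of a Poisson kernel, and Ding and Ryan \cite{DR} solved Poisson's equation using (\ref{ek}). For scalar functions, the Green function of $(-\Delta)^s$ on the ball is given by Boggio's formula \cite{Bo}, which was extended to $0<s<1$ in \cite{Ri,BGR} and to all $s>0$ in \cite{DG,AJS}. Apart from $\mcD_1$, which is a Lam\'e operator and belongs to classical elasticity, we know of no corresponding formula in higher spin.

We give such a formula for every order and every symmetry type. Let the values be traceless tensors whose Young diagram has columns of heights $\frac m2\geq h_1\geq\dots\geq h_k$, and put $a_b=\frac m2+b-1-h_b$. Our main result, theorem \ref{main}, says that the Dirichlet problem on the unit ball for the invariant operator of order $2s$ is well posed if and only if $\prod_ba_b(a_b-s)\neq0$, and that its Green function is then
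\[
\frac{\Gamma(\frac m2+k)\,|x-y|^{2s-m}R(x-y)}{4^s\pi^{m/2}\Gamma(s)^2\prod_ba_b(a_b-s)}\ \prod_{b=1}^k\Big(a_b-\eps_b\,t\frac{d}{dt}\Big)\int_0^t\tau^{s-1}(1-\tau)^{\frac m2+k-s-1}d\tau .
\]
Here $t$ is a cross-ratio of $x$ and $y$, and the $\eps_b$ are commuting involutions determined by a direction depending on $x$ and $y$. For $k=0$ this is Boggio's formula, and (\ref{ek}) is a limiting case. The symbol is indefinite once $s>a_1>0$, so that well-posedness does not follow from the usual energy argument. This already happens for $\mcD_k$ in dimension three. Half-integer spin is not considered here.

The proof follows Riesz \cite{Ri} in obtaining the Green function from an equilibrium potential by an inversion. That the same density serves for anisotropic kernels is a known phenomenon, see e.g.\ \cite{MRST}, and the reduction to integrals along lines is the method of rotations, used for instance in \cite{AJS2}. The new step is the evaluation of the matrix-valued potential outside the ball. Well-posedness rests in addition on an explicit Wiener--Hopf factorisation of the symbol.

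Sections 2 and 3 introduce the representations and the operators. Their content is essentially known, and is included with proofs because we need exact constants. Section 4 describes all polynomial null solutions and section 5 contains the Green function. Section 6 deals with the non-elliptic orders, in particular with $\mcD_k$ for $m=4$. Two technical proofs are deferred to the appendices.

\section{Preliminaries}
Throughout, $m\geq3$, $B\subset\mR^m$ is the open unit ball and $q(x)=1-|x|^2$. We write $(z)_j=z(z+1)\cdots(z+j-1)$ and $\hat f(\xi)=\int e^{-i\inner{x,\xi}}f(x)dx$.

Fix a Young diagram $\lambda$ with at most $m/2$ rows, and let $(\rho,V)$ be the unitary representation of $\Or(m)$ on the complex traceless tensors of symmetry type $\lambda$. Up to a twist by the determinant, every irreducible representation is of this form. Let $h_1\geq\dots\geq h_k$ be the heights of the columns of $\lambda$, and put
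\[
a_b=\tfrac m2+b-1-h_b\qquad(1\leq b\leq k).
\]
Then $0\leq a_1<\dots<a_k$, and $a_1=0$ means that $\lambda$ has exactly $m/2$ rows. For $k=0$, conditions on the $a_b$ are void. For $V=\mcH_k$ one has $a_b=\frac m2+b-2$.

The irreducible representations $W_\mu$ of $\Or(m-1)$ are labelled by the \emph{admissible} diagrams $\mu$, those with at most $m-1$ boxes in the first two columns together. We use three classical facts, see \cite{GW,KS,We}.
\begin{enumerate}[label=(\alph*)]
\item Under the stabiliser $\Or(m-1)$ of $x\neq0$ one has $V=\bigoplus_IV_I(x)$, with $V_I(x)\cong W_{\lambda_I}$. Here $I\subset\{1,\dots,k\}$ runs over the sets for which deleting the bottom box of each column $b\in I$ leaves an admissible diagram $\lambda_I$.
\item $\mC^{m-1}\otimes W_\mu$ is the sum of the $W_{\mu'}$ with $\mu'$ admissible and obtained from $\mu$ by adding or deleting one box.
\item The Casimir operator of $\mathfrak{so}(m-1)$ acts on $W_\mu$ by the sum of $m-2+2(j-i)$ over the boxes of $\mu$, where $i$ is the row and $j$ the column of the box.
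\end{enumerate}
The set $I=\{1,\dots,k\}$ always occurs in (a).

\begin{definition}
For $x\neq0$ let $\eps_b(x)\in\End(V)$ act on $V_I(x)$ by $-1$ if $b\in I$ and by $+1$ otherwise. With $\mathsf r_x$ the reflection in $x^\perp$, we put
\[
N_x(z)=\prod_{b=1}^k\big(a_b-z\,\eps_b(x)\big),\qquad R(x)=\rho(\mathsf r_x),\qquad K_z(x)=|x|^{2z-m}R(x).
\]
\end{definition}
\noindent
Since $-1\in\Or(m)$ acts on tensors of rank $j$ by $(-1)^j$, one has $R=\eps_1\cdots\eps_k$. The functions $\eps_b$ and $R$ are Hermitian, even and equivariant. The first coordinate of a weight of $\End(V)$ is at most $2k$, so on the sphere they are sums of spherical harmonics of even degree at most $2k$. In particular, $|x|^{2k}\eps_b(x)$ and $|x|^{2k}R(x)$ are polynomials.

The following identity is proved in appendix A. It is a normalised form of the Fourier transform in \cite{ABF}.

\begin{proposition}\label{cos}
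For $\Rea z<\frac12$ and $\omega\in S^{m-1}$ one has
\[
\int_{S^{m-1}}|\inner{\eta,\omega}|^{-2z}R(\eta)\,d\eta=2\pi^{\frac{m-1}2}\frac{\Gamma(\frac12-z)}{\Gamma(\frac m2+k-z)}\,N_\omega(z).
\]
In particular, $\int_{S^{m-1}}R(\eta)d\eta$ is the scalar $c_\lambda:=2\pi^{m/2}\,a_1\cdots a_k/\Gamma(\frac m2+k)$.
\end{proposition}
\noindent
Finally, let $\Omega$ be a ball or a half-space and let $s>0$. We write $\wH^s(\Omega)$ for the space of $u\in H^s(\mR^m,V)$ supported in $\overline\Omega$, which is the closure of $\mcC_c^\infty(\Omega,V)$, and $H^{-s}(\Omega)$ for its antidual. For an integer $s$ one has $\wH^s=H^s_0$. The Fourier transform of $q_+^s$ is a Bessel function of size $O(|\xi|^{-s-(m+1)/2})$, so that $q_+^s\psi\in\wH^s(B)$ for every smooth $\psi$.

\section{Construction of the operators}
\begin{definition}
For $\Rea s>0$, let $D_s$ be the Fourier multiplier on $V$-valued functions with symbol
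\[
\sigma_s(\xi)=|\xi|^{2s}\prod_{b=1}^k\frac{a_b+s\,\eps_b(\xi)}{a_b+s}.
\]
\end{definition}
\noindent
The symbol acts on $V_I(\xi)$ by $|\xi|^{2s}\prod_{b\in I}\frac{a_b-s}{a_b+s}$. For real $s$ it is Hermitian, and $D_s$ is elliptic if and only if $s\notin\{a_1,\dots,a_k\}$. If $s=a_b$, then
\begin{equation}\label{gauge}
\sigma_s(\xi)\big(1-\eps_b(\xi)\big)=0,\qquad 1-\eps_b(\xi)\neq0 .
\end{equation}
For $c\in\mR^m$ and real $\delta\neq0$, we define an inversion and a Kelvin transform by
\[
\iota x=c+\delta\frac{x-c}{|x-c|^2},\qquad\mcJ_zu(x)=K_z(x-c)\,u(\iota x).
\]

\begin{theorem}\label{ops}
The operators $D_s$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $D_s$ is the convolution with the value of $K_z/\Gamma(z)$ at $z=-s$, multiplied by a holomorphic function of $s$ without zeros. For an integer $s$ it is a differential operator.
\item For $0<s<\frac m2$ and $\phi\in\mcC_c^\infty(\mR^m,V)$ one has $K_s*D_s\phi=\gamma_s\phi$, where
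\[
\gamma_s=\frac{4^s\pi^{m/2}\Gamma(s)}{\Gamma(\frac m2+k-s)}\prod_b(a_b-s).
\]
\item For $s>0$ and $u\in\mcC_c^\infty(\mR^m\setminus\{c\},V)$ one has $D_s\mcJ_su=|\delta|^{2s}\mcJ_{-s}D_su$ away from $c$.
\item For $V=\mcH_k$ one has $D_1=-\mcD_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
As $R$ is even, $K_z/\Gamma(z)$ is an entire family of tempered distributions, supported at the origin for $z=0,-1,-2,\dots$. For $0<z<\frac12$ we use polar coordinates, the integral $\int_0^\infty r^{2z-1}\cos(ru)dr=\Gamma(2z)\cos(\pi z)|u|^{-2z}$ and proposition \ref{cos}. This gives
\[
\widehat{K_z}(\xi)=\frac{4^z\pi^{m/2}\Gamma(z)}{\Gamma(\frac m2+k-z)}\,|\xi|^{-2z}N_\xi(z),
\]
which extends analytically to $\Rea z<\frac m2$. Since $\sigma_s=|\xi|^{2s}N_\xi(-s)/\prod_b(a_b+s)$ and $N_\xi(s)N_\xi(-s)=\prod_b(a_b^2-s^2)$, we obtain (i) and (ii).

The Clifford identity $x^{-1}-y^{-1}=x^{-1}(y-x)y^{-1}$ shows that
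\[
|\iota x-\iota y|=\frac{|\delta|\,|x-y|}{|x-c|\,|y-c|},\qquad R(\iota x-\iota y)=R(x-c)R(x-y)R(y-c).
\]
The Jacobian of $\iota$ is $|\delta|^m|y-c|^{-2m}$. A change of variables thus yields
\begin{equation}\label{kelvin}
\mcJ_z(K_z*u)=|\delta|^{2z}\,K_z*\mcJ_{-z}u
\end{equation}
whenever the integrals converge absolutely. Dividing by $\Gamma(z)$ and continuing to $z=-s$ gives (iii).

For (iv), the sets in (a) are $I=\{k-j+1,\dots,k\}$ with $0\leq j\leq k$, and
\[
\prod_{b\in I}\frac{a_b-1}{a_b+1}=\frac{(2k+m-2j-2)(2k+m-2j-4)}{(2k+m-2)(2k+m-4)}=1-\frac{4j(2k+m-j-3)}{(2k+m-2)(2k+m-4)}.
\]
The last expression is the eigenvalue of the symbol of $-\mcD_k$ on $V_I(\xi)$ for $|\xi|=1$, as computed in the appendix of \cite{DER}.
\end{proof}

\section{Polynomial null solutions}
In this section $a_1>0$, so that $c_\lambda\neq0$, and $n$ is a positive integer. Let $\mcP=\bigoplus_\ell\mcP_\ell$ be the space of $V$-valued polynomials, graded by degree, and let $\ker D_n=\bigoplus_\ell\ker_\ell D_n$ be the kernel of $D_n$ in $\mcP$. Spaces with a negative index are zero. We put $Z_\ell=\{p\in\mcP_\ell:\sigma_n(x)p(x)=0\}$. By (\ref{gauge}), these spaces all vanish if and only if $D_n$ is elliptic.

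\begin{lemma}\label{char}
For the Fischer inner product, $D_n\mcP_{\ell+2n}$ is the orthogonal complement of $Z_\ell$ in $\mcP_\ell$. As $\Or(m)$-modules,
\[
\ker_\ell D_n\cong Z_{\ell-2n}\oplus\bigoplus_{0\leq i<n}\mcH_{\ell-2i}\otimes V.
\]
If $D_n$ is elliptic, then $\ker D_n\cong\mcP/q^n\mcP$, and this module has finite multiplicities.
\end{lemma}
\begin{proof}
The adjoint of $D_n$ is the multiplication by $(-1)^n\sigma_n(x)$. This gives the first claim, and the second follows from $\mcP_\ell\cong(\mcH_\ell\otimes V)\oplus\mcP_{\ell-2}$. In the elliptic case, both $\ker D_n$ and $\mcP/q^n\mcP$ consist of $n$ copies of $\bigoplus_\ell\mcH_\ell\otimes V\subset L^2(S^{m-1},V)$. The latter has finite multiplicities by Frobenius reciprocity.
\end{proof}
\noindent
Consider the Poisson kernel
\[
\Pi(x,\zeta)=\frac1{c_\lambda}\frac{q(x)}{|x-\zeta|^m}R(x-\zeta)\qquad(x\in B,\ \zeta\in S^{m-1}),
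\]
which for $V=\mcH_k$ goes back to \cite{DNR1}. Let $\mcN_\ell\subset\mcP_\ell$ be spanned by the Taylor terms of degree $\ell$ at $x=0$ of the functions $\Pi(x,\zeta)v$, and let $\mcN=\bigoplus_\ell\mcN_\ell$. Note that $\mcN$ does not depend on $n$.

\begin{lemma}\label{null}
For $0\leq i<n$ one has $q^i\mcN\subset\ker D_n$.
\end{lemma}
\begin{proof}
With $x^*=(x-\zeta)/|x-\zeta|^2$ we have $q(x)/|x-\zeta|^2=-1-2\inner{\zeta,x^*}$. Hence
\[
c_\lambda\,q(x)^i\,\Pi(x,\zeta)=K_n(x-\zeta)\,\big(-1-2\inner{\zeta,x^*}\big)^{i+1}|x^*|^{2(n-i-1)}
\]
is the Kelvin transform of a polynomial of degree less than $2n$. As $D_n$ is local, theorem \ref{ops}(iii) shows that it is a null solution. So are the functions $|x|^{2i}\Pi(x,\zeta)$ with $i<n$, and therefore also their homogeneous Taylor terms.
\end{proof}

\begin{lemma}\label{poisson}
For $f\in\mcP$, the function $\Pi f(x)=\int_{S^{m-1}}\Pi(x,\zeta)f(\zeta)d\zeta$ is a polynomial in $\mcN$ which agrees with $f$ on the sphere.
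\end{lemma}
\begin{proof}
Let $r_-<0<r_+$ be the roots of $r\mapsto q(x+r\eta)$, for $\eta\in S^{m-1}$. Under $\zeta=x+r_+\eta$, the measure $q(x)|x-\zeta|^{-m}d\zeta$ becomes $\frac{2|r_-|}{r_++|r_-|}d\eta$. The values of this density at $\eta$ and $-\eta$ add up to $2$, so $\int\Pi(x,\zeta)d\zeta=1$. As $\Pi$ is dominated by a multiple of the classical Poisson kernel, $\Pi f$ has boundary values $f$.

The function $\Pi f$ is real analytic in $B$. Its Taylor terms lie in the spaces $\mcN_\ell$ and depend equivariantly on $f$. Choose $n$ with $D_n$ elliptic. By lemmas \ref{char} and \ref{null}, $\mcN$ has finite multiplicities. Since $f$ generates a finite-dimensional module, only finitely many Taylor terms are non-zero.
\end{proof}

\begin{theorem}\label{poly}
Let $a_1>0$.
\begin{enumerate}[label=(\roman*)]
\item One has $\mcP_\ell=\bigoplus_{i\geq0}|x|^{2i}\mcN_{\ell-2i}$ and $\mcN_\ell\cong\mcH_\ell\otimes V$.
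\item For every $n$ one has $\mcP=\ker D_n+q^n\mcP$ and
\[
\ker_\ell D_n\ \supset\ \bigoplus_{0\leq i<n}|x|^{2i}\mcN_{\ell-2i},
\]
with quotient isomorphic to $Z_{\ell-2n}$. Equality holds for all $\ell$ if and only if $n\notin\{a_1,\dots,a_k\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{poisson} gives $\mcP=\mcN+q\mcP$. By iteration and lemma \ref{null},
\[
\mcP=\sum_{i<n}q^i\mcN+q^n\mcP=\ker D_n+q^n\mcP .
\]
Let $D_n$ be elliptic. The equivariant map $\ker D_n\to\mcP/q^n\mcP$ is onto, hence bijective by lemma \ref{char}. Thus $\ker D_n=\sum_{i<n}q^i\mcN$. Moreover $\mcN\cap q\mcP=0$, because $q^{n-1}$ maps this space into $\ker D_n\cap q^n\mcP=0$. The sum is therefore direct, and after a triangular change of basis $\ker D_n=\bigoplus_{i<n}|x|^{2i}\mcN$.

Taking $n$ so large that $\mcP_\ell\subset\ker D_n$ gives the decomposition in (i), and then $\mcN_\ell\cong\mcP_\ell/|x|^2\mcP_{\ell-2}\cong\mcH_\ell\otimes V$. The rest of (ii) follows from lemmas \ref{char} and \ref{null}.
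\end{proof}
\noindent
For $V=\mcH_k$, $n=1$ and $m>4$, one recovers the isomorphism $\ker_\ell\mcD_k\cong\mcH_\ell\otimes\mcH_k$ of \cite{DER}. Related decompositions for this case are found in \cite{DNR2}.

\section{The Green function}
We return to arbitrary $\lambda$. The first step is to compute the potential $K_s*w_s$ of the density
\[
w_s=q_+^{-s}/\Gamma(1-s)\qquad(0<s<\tfrac12).
\]
For a polynomial $p$, polar coordinates centred at $x$ give
\begin{equation}\label{rot}
(K_s*w_sp)(x)=\frac1{2\Gamma(1-s)}\int_{S^{m-1}}R(\eta)\int_\mR|r|^{2s-1}q(x+r\eta)_+^{-s}\,p(x+r\eta)\,dr\,d\eta .
\end{equation}
Here $q(x+r\eta)=(r_+-r)(r-r_-)$, with $r_++r_-=-2\inner{x,\eta}$ and $r_+r_-=-q(x)$. The inner integrals are classical. To state them, put
\[
F(t)=\frac{\sqrt\pi}{\Gamma(s)\Gamma(\frac12-s)}\int_0^{\min(t,1)}\tau^{s-1}(1-\tau)^{-s-\frac12}d\tau,
\]
so that $F(t)=1$ for $t\geq1$.

\begin{lemma}\label{line}
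For $0<s<\frac12$ and real $r_-<r_+$, let
\[
L_j=\frac{1}{\Gamma(s)\Gamma(1-s)}\int_{r_-}^{r_+}|r|^{2s-1}r^j\big((r_+-r)(r-r_-)\big)^{-s}dr .
\]
If $r_+r_-<0$, then $L_j$ is the coefficient of $\tau^j$ in $\big((1-r_+\tau)(1-r_-\tau)\big)^{-s}$. If $r_+r_->0$, then $L_0=1-F\big(4r_+r_-/(r_++r_-)^2\big)$.
\end{lemma}
\begin{proof}
In the first case, $\zeta^{j-1}(1-r_+/\zeta)^{-s}(1-r_-/\zeta)^{-s}$ is holomorphic off $[r_-,r_+]$. On both sides of the origin, its value below the segment minus its value above is $2i\sin(\pi s)$ times the integrand of $L_j$. Integrating around the segment gives the claim.

In the second case let $v=(r_+-r_-)^2/(r_++r_-)^2<1$. The integral equals
\[
\int_{-1}^1(v^{-1/2}+r)^{2s-1}(1-r^2)^{-s}dr=\frac{\sqrt\pi\,\Gamma(1-s)}{\Gamma(\frac12-s)}\int_0^v\tau^{-s-\frac12}(1-\tau)^{s-1}d\tau,
\]
as one sees by expanding both sides in powers of $v$. Hence $L_0=1-F(1-v)$.
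\end{proof}

\begin{lemma}\label{inside}
For $0<s<\frac12$ one has $K_s*w_s=\frac12\Gamma(s)c_\lambda$ in $B$. For $\Rea s>0$ and $p\in\mcP$, the restriction $T_sp$ of $D_s(q_+^sp)$ to $B$ is a polynomial of degree at most $\deg p$, holomorphic in $s$. If $a_1=0$ and $p$ is constant, then $T_sp=0$.
\end{lemma}
\begin{proof}
Let $C_j^z(x,\eta)$ be the coefficient of $\tau^j$ in $(1+2\inner{x,\eta}\tau-q(x)\tau^2)^{-z}$. It is a polynomial in $z$ and $x$, of degree at most $j$ in $x$. For $0<z<\frac12$ and $x\in B$, formula (\ref{rot}) and lemma \ref{line} give
\[
\Big(\frac{K_z}{\Gamma(z)}*w_zp\Big)(x)=\frac12\sum_j\frac1{j!}\int_{S^{m-1}}C_j^z(x,\eta)R(\eta)\inner{\eta,\D_x}^jp(x)\,d\eta .
\]
The right-hand side has degree at most $\deg p$, and equals $\frac12c_\lambda p$ for constant $p$. Both sides are holomorphic for $\Rea z<1$ as distributions on $B$. Now take $z=-s$ and use theorem \ref{ops}(i).
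\end{proof}
\noindent
Outside the ball we need the Euler operator $\theta=t\frac d{dt}$ and the function
\[
\beta_s(t)=\int_0^t\tau^{s-1}(1-\tau)^{\frac m2+k-s-1}d\tau\qquad(0\leq t<1,\ \Rea s>0).
\]
In the expression $N_x(\theta)\beta_s$, the vector $x$ is held fixed while $\theta$ acts.

\begin{lemma}\label{outside}
For $0<s<\frac12$ and $|x|>1$ one has
\[
\tfrac12\Gamma(s)c_\lambda-(K_s*w_s)(x)=\frac{\pi^{m/2}}{\Gamma(\frac m2+k-s)}\big[N_x(\theta)\beta_s\big]\big(1-|x|^{-2}\big).
\]
\end{lemma}
\begin{proof}
Let $\omega=x/|x|$. By (\ref{rot}) and lemma \ref{line}, the left-hand side is the value at $t=1-|x|^{-2}$ of
\[
U(t)=\frac{\Gamma(s)}2\int_{S^{m-1}}F\Big(\frac t{\inner{\eta,\omega}^2}\Big)R(\eta)\,d\eta .
\]
The lines which miss the ball are included here, since $F=1$ for them. We regard $U$ as a continuous function of $t>0$, with $\omega$ fixed. For $0<\Rea z<s$ an integration by parts gives
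\[
\int_0^\infty t^{-z-1}F(t)\,dt=\frac{\sqrt\pi\,\Gamma(s-z)}{z\,\Gamma(s)\Gamma(\frac12-z)}.
\]
Replacing $F(t)$ by $F(t/u^2)$ multiplies this integral by $|u|^{-2z}$. By Fubini's theorem and proposition \ref{cos},
\[
\int_0^\infty t^{-z-1}U(t)\,dt=\pi^{m/2}\frac{\Gamma(s-z)}{z\,\Gamma(\frac m2+k-z)}\,N_\omega(z).
\]
Extend $\beta_s$ by its limit at $1$ to $t\geq1$. The extension is of class $\mcC^k$ on $(0,\infty)$, because $\frac m2+k-s>k$. For $j\leq k$ the functions $\theta^j\beta_s$ are bounded and $O(t^s)$, so
\[
\int_0^\infty t^{-z-1}\theta^j\beta_s(t)\,dt=z^j\,\frac{\Gamma(s-z)\Gamma(\frac m2+k-s)}{z\,\Gamma(\frac m2+k-z)}.
\]
The lemma follows from the injectivity of the Mellin transform.
\end{proof}

\begin{definition}
For $x\neq y$ in $B$ and $\Rea s>0$, put
\[
t(x,y)=\frac{q(x)q(y)}{|x-y|^2+q(x)q(y)},\qquad X(x,y)=|x-y|^2y-q(y)(x-y),
\]
\[
H_s(x,y)=K_s(x-y)\,\big[N_{X(x,y)}(\theta)\beta_s\big]\big(t(x,y)\big).
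\]
\end{definition}
\noindent
Expanding, one finds
\begin{equation}\label{X}
|X(x,y)|^2=|x-y|^2\big(|x-y|^2+q(x)q(y)\big),\qquad\mathsf r_{x-y}X(x,y)=X(y,x).
\end{equation}
Thus $X\neq0$, and $H_s(x,y)^*=H_s(y,x)$ for real $s$. If $0<\alpha<\min(\Rea s,\frac m2)$ and $j\leq k$, then $|\theta^j\beta_s(t)|\leq C(1-t)^{\alpha-\Rea s}$. Consequently
\begin{equation}\label{bound}
\|H_s(x,y)\|\leq C|x-y|^{2\alpha-m},
\end{equation}
locally uniformly in $s$. In particular, $H_s$ is the kernel of a bounded operator on $L^2(B,V)$.

\begin{proposition}\label{left}
For $\Rea s>0$, $\phi\in\mcC_c^\infty(B,V)$ and $y\in B$ one has
\[
\int_BH_s(y,x)\,D_s\phi(x)\,dx=\frac{4^s\pi^{m/2}\Gamma(s)^2}{\Gamma(\frac m2+k)}\prod_ba_b(a_b-s)\ \phi(y).
\]
\end{proposition}
\begin{proof}
By (\ref{bound}) both sides are holomorphic in $s$, so we may assume $0<s<\frac12$. Take the inversion with $c=y$ and $\delta=-q(y)$. Then $\iota x=X(x,y)/|x-y|^2$, and
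\[
|\iota x|^2=1+\frac{q(x)q(y)}{|x-y|^2}\qquad(x\neq y).
\]
So $\iota$ interchanges the inside and the outside of the sphere, and $1-|\iota x|^{-2}=t(x,y)$. Extend $H_s(\cdot,y)$ by zero outside $B$. Applying $\mcJ_s$ to the formulas of lemmas \ref{inside} and \ref{outside}, and using (\ref{kelvin}), we get
\[
\frac{\pi^{m/2}}{\Gamma(\frac m2+k-s)}H_s(x,y)=\tfrac12\Gamma(s)c_\lambda\,K_s(x-y)-(K_s*\mu)(x)
\]
for almost all $x\in\mR^m$. Here $\mu=q(y)^{2s}\mcJ_{-s}w_s$ is an integrable $\End(V)$-valued function which vanishes in $B$.

Take adjoints, multiply by $D_s\phi(x)$ and integrate over $\mR^m$. Since $D_s\phi$ is bounded and $O(|x|^{-m-2s})$, Fubini's theorem applies. By theorem \ref{ops}(ii), the last term contributes $\gamma_s\int\mu^*\phi=0$ and the first contributes $\frac12\Gamma(s)c_\lambda\gamma_s\phi(y)$. Inserting the values of $c_\lambda$ and $\gamma_s$ completes the proof.
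\end{proof}
\noindent
We can now prove the main result.

\begin{theorem}\label{main}
Let $m\geq3$, let $\lambda$ be any Young diagram with at most $m/2$ rows, and let $s>0$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\prod_{b=1}^ka_b(a_b-s)\neq0$;
\item $D_s:\wH^s(B)\to H^{-s}(B)$ is injective;
\item $D_s:\wH^s(B)\to H^{-s}(B)$ is an isomorphism.
\end{enumerate}
In that case, the solution $u\in\wH^s(B)$ of $D_su=f$ with $f\in L^2(B,V)$ is $u(x)=\int_BG_s(x,y)f(y)\,dy$, where
\[
G_s(x,y)=\frac{\Gamma(\frac m2+k)\,|x-y|^{2s-m}R(x-y)}{4^s\pi^{m/2}\Gamma(s)^2\prod_ba_b(a_b-s)}\Big[\prod_{b=1}^k\big(a_b-\eps_b(X(x,y))\,\theta\big)\beta_s\Big]\big(t(x,y)\big).
\]
If $f$ is a polynomial, then $u=q_+^sp$ for a polynomial $p$ of the same degree.
\end{theorem}
\begin{proof}
Clearly (iii) implies (ii). Suppose that (i) fails. If $a_1=0$, then $q_+^sv$ lies in the kernel for each $v\in V$, by lemma \ref{inside}. If $s=a_b$, define $u$ by $\hat u=|\xi|^{2k}(1-\eps_b(\xi))\hat\phi$ with $\phi\in\mcC_c^\infty(B,V)$. The multiplier is a non-zero polynomial, so $u\in\mcC_c^\infty(B,V)$, and $u\neq0$ for suitable $\phi$. By (\ref{gauge}), $D_su=0$. Hence (ii) implies (i).

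Assume (i), and write $G_s$ also for the self-adjoint operator on $L^2(B,V)$ with this kernel. By proposition \ref{left}, $G_sD_s\phi=\phi$ for test functions in $B$. Let $g\in\mcC_c^\infty(B,V)$, and extend $G_sg$ by zero. By transposition, $D_sG_sg=g$ in $B$, so $G_sg$ is smooth in $B$ by elliptic regularity. Each $\theta^j\beta_s$ is $t^s$ times a function analytic at $t=0$. Near the sphere, $G_sg$ is therefore $q_+^s$ times a smooth function. It follows that $G_sg\in\wH^s(B)$. For every $u\in\wH^s(B)$ we thus have
\[
\inner{D_su,G_sg}=\inner{u,D_sG_sg}=\inner{u,g}.
\]
This proves (ii). It also shows that $u=G_sf$ whenever $D_su=f\in L^2(B,V)$.

By proposition \ref{apriori} in appendix B, there is an $s'<s$ with
\[
\|u\|_{H^s}\leq C\big(\|D_su\|_{H^{-s}(B)}+\|u\|_{H^{s'}}\big)\qquad(u\in\wH^s(B)).
\]
Together with Rellich's theorem, this shows that $D_s$ has closed range. The range is dense because $D_s$ is symmetric and injective, so (iii) holds. Finally, by (ii) the map $T_s$ of lemma \ref{inside} is injective, hence bijective, on the polynomials of degree at most $\ell$, for every $\ell$.
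\end{proof}

\begin{remark}
The Green function of the ball of radius $L$ is $L^{2s-m}G_s(x/L,y/L)$. Let $2s<m$ and $L\to\infty$. Then $t\to1$, $\theta^j\beta_s\to0$ for $1\leq j\leq k$, and $\beta_s\to\Gamma(s)\Gamma(\frac m2+k-s)/\Gamma(\frac m2+k)$. The limit is the fundamental solution $K_s(x-y)/\gamma_s$. For $V=\mcH_k$ and $s=1$ this is $-e_k(x-y)$, the result of \cite{DER}.
\end{remark}

\begin{remark}
For $s=1$ one has $(\frac m2+k-1)\beta_1=1-(1-t)^{\frac m2+k-1}$. Let $k\geq1$. The Dirichlet problem for $\mcD_k$ is well posed if and only if $m\neq4$, and the Green function of $\mcD_k$ is
\[
e_k(x-y)\Big(1-\prod_{b=1}^k\Big(1-\frac{2\,\eps_b(X)}{m+2b-4}\,\theta\Big)(1-t)^{\frac m2+k-1}\Big).
\]
For $k=1$ the factor after $e_1(x-y)$ reduces to $1-(1-t)^{\frac m2}-\frac m{m-2}\,t(1-t)^{\frac m2-1}R(X)$.
\end{remark}

\begin{remark}
Ellipticity alone does not suffice in theorem \ref{main}: if $a_1=0$, uniqueness fails for every $s$. For forms of degree $m/2$ and $s=1$ this is known, see \cite{MAA}.
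\end{remark}

\section{The exceptional orders}
Let $a_1>0$ and $s=a_b$ for some $b$. The operator $D_s$ is not elliptic, and the formula of theorem \ref{main} has a simple pole:
\[
G_z(x,y)=\frac{c\,H_s(x,y)}{z-s}+G^\circ(x,y)+O(z-s),\qquad c\in\mR\setminus\{0\}.
\]
For polynomial data, the residue is the obstruction to solving the Dirichlet problem and the constant term solves it.

\begin{theorem}\label{exc}
For $f\in\mcP$, the equation $D_su=f$ in $B$ has a solution $u\in\wH^s(B)$ if and only if $\int_BH_s(x,y)f(y)\,dy=0$ for all $x\in B$. One solution is then
\[
u(x)=\int_BG^\circ(x,y)f(y)\,dy,
\]
and it is $q_+^s$ times a polynomial. If $s$ is an integer, the condition is equivalent to $f\in D_s\mcP$.
\end{theorem}
\begin{proof}
Restrict $T_z$ to the polynomials of degree at most $\ell$, with $\ell$ arbitrary. Theorem \ref{main} gives $q^zT_z^{-1}f=G_zf$ for real $z\neq s$ near $s$, and both sides are meromorphic in $z$. Hence $T_z^{-1}=(z-s)^{-1}A+A'+O(z-s)$, where
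\[
c\,H_sf=q^sAf,\qquad G^\circ f=q^s(A'f+\log q\cdot Af).
\]
Expanding $T_zT_z^{-1}=1$ gives $T_sA=0$ and $T_sA'+\dot T_sA=1$, the dot denoting the derivative in $z$. If $H_sf=0$, then $Af=0$ and $T_sA'f=f$. So $G^\circ f=q_+^sA'f$ is a solution.

Conversely, let $u\in\wH^s(B)$ be a solution. For every $g\in\mcP$,
\[
c\inner{H_sf,g}=\inner{D_su,q_+^sAg}=\inner{u,T_sAg}=0,
\]
so that $H_sf=0$.

If $s$ is an integer, the solution above is a polynomial in $B$, whence $f\in D_s\mcP$. In the other direction, theorem \ref{poly}(ii) gives $D_s\mcP=D_s(q^s\mcP)$.
\end{proof}
\noindent
For the higher spin Laplace operator, the only exceptional case is $m=4$, where $a_1=1$ and (\ref{ek}) has a pole. Here the conditions become explicit.

\begin{theorem}
Let $m=4$ and $k\geq1$. The Dirichlet problem for $\mcD_k$ on $B$ with right-hand side $f\in\mcP$ is solvable if and only if $\inner{\D_u,\D_x}^kf=0$, and then $-G^\circ f$ is a solution. Moreover,
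\[
\ker_\ell\mcD_k\cong(\mcH_\ell\otimes\mcH_k)\oplus\mcP_{\ell-k-2}(\mR^4,\mC).
\]
\end{theorem}
\begin{proof}
The kernel of $\sigma_1(x)$ is $V_I(x)$ with $I=\{1,\dots,k\}$. This is the line spanned by the reproducing kernel $E(x,u)$ of $\mcH_k$. An element of $Z_\ell$ is therefore $\varphi(x)E(x,u)$ with $\varphi$ rational. The coefficients of $E$ span the harmonics of degree $k$ in $x$, among which are the coprime polynomials $(x_1\pm ix_2)^k$. So $\varphi$ is a polynomial, and $Z_\ell\cong\mcP_{\ell-k}(\mR^4,\mC)$.

The Fischer adjoint of $\varphi\mapsto\varphi E$ is a non-zero multiple of $\inner{\D_u,\D_x}^k$. Both claims now follow from lemma \ref{char} and theorem \ref{exc}.
\end{proof}

\appendix
\section{Proof of proposition \ref{cos}}
The recursion below is an instance of the spectrum generating method of \cite{BOO}, which is also the idea behind \cite{ABF}. Let
\[
M_z(\xi)=\int_{S^{m-1}}|\inner{\eta,\xi}|^{-2z}R(\eta)\,d\eta,
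\]
and write $R=\sum_{j=0}^kR_j$ on the sphere, with $R_j$ a spherical harmonic of degree $2j$. By the Funk--Hecke formula, the kernel $|\inner{\eta,\omega}|^{-2z}$ acts on harmonics of degree $2j$ by $2\pi^{(m-1)/2}(-1)^j(z)_j\Gamma(\frac12-z)/\Gamma(\frac m2+j-z)$. Hence
\[
M_z(\omega)=2\pi^{\frac{m-1}2}\frac{\Gamma(\frac12-z)}{\Gamma(\frac m2+k-z)}\widetilde N_\omega(z),\qquad\widetilde N_\omega(z)=\sum_{j=0}^k(-1)^j(z)_j\big(\tfrac m2+j-z\big)_{k-j}R_j(\omega).
\]
We must show that $\widetilde N=N$, and by equivariance we may take $\omega=e_m$. By Schur's lemma, $\widetilde N$ and $N$ act on $V_I$ by polynomials $\tilde n_I(z)$ and $n_I(z)$. These have the same degree and leading coefficient, because the leading term of both $\widetilde N$ and $N$ is $(-z)^kR$.

\medskip\noindent
\emph{The recursion.} Let $\Sigma_{ij}=d\rho(e_ie_j^T-e_je_i^T)$. The reflection $\mathsf r_\eta$ anticommutes with $\eta e_j^T-e_j\eta^T$, so $\sum_i\eta_i\{\Sigma_{ij},R(\eta)\}=0$. For $z<-\frac12$ we may differentiate under the integral sign, which gives
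\[
\sum_i\{\Sigma_{ij},\D_{\xi_i}M_z\}=0 .
\]
Put $Y_i=\Sigma_{im}$ for $i<m$. At $\xi=e_m$, homogeneity gives $\D_{\xi_m}M_z=-2zM_z$, and equivariance gives $\D_{\xi_i}M_z=[Y_i,M_z]$ and $[\Sigma_{ij},M_z]=0$ for $i,j<m$. The Casimir operator $\Omega=-\sum_{i<j<m}\Sigma_{ij}^2$ satisfies $[\Omega,Y_j]=-\sum_{i<m}\{\Sigma_{ij},Y_i\}$. The identity above therefore reads
\begin{equation}\label{rec}
\big[[\Omega,Y_j],M_z\big]=2z\{Y_j,M_z\}\qquad(j<m).
\end{equation}
Call $I$ and $I'$ adjacent if some $Y_j$ has a non-zero block between $V_I$ and $V_{I'}$. By (b), adjacent sets differ by one element, say $I'=I\cup\{b\}$. By (c), the eigenvalue of $\Omega$ on $V_I$ then exceeds that on $V_{I'}$ by $2a_b$. The corresponding block of (\ref{rec}) gives
\[
(a_b-z)\,\tilde n_{I'}(z)=(a_b+z)\,\tilde n_I(z).
\]
The $n_I$ satisfy the same relation. Since $V$ is irreducible, the adjacency graph is connected. Hence $\tilde n_I=f\,n_I$ for all $I$, with one rational function $f$, and $f(\infty)=1$.

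\medskip\noindent
\emph{The normalisation.} Let $d\geq0$ be the number of columns of height $m/2$. Then $a_b=b-1$ for $b\leq d$ and $a_b>0$ for $b>d$. The sets $I_1=\{1,\dots,k\}$ and $I_2=\{b:2\leq b\leq d\}$ occur in (a), and the greatest common divisor of $n_{I_1}$ and $n_{I_2}$ is $(z)_d$.

We claim that $(z)_d$ divides $\widetilde N$. If $d>0$, then $V=V^+\oplus V^-$ under $\SO(m)$, with highest weights differing by $(0,\dots,0,2d)$, and $R$ interchanges the two summands. If $R_j\neq0$, one of them occurs in the tensor product of the other with $\mcH_{2j}$. Then $(0,\dots,0,\pm2d)$ is a weight of $\mcH_{2j}$, so $j\geq d$. This proves the claim.

By B\'ezout's identity, $(z)_df$ is a polynomial combination of $\tilde n_{I_1}$ and $\tilde n_{I_2}$. So $f$ is a polynomial, and therefore $f=1$. \qed

\section{Factorisation of the symbol and the a priori estimate}
We assume $a_1>0$ and write $\xi=(\xi',\xi_m)$. Deducing estimates from a factorisation is the standard Wiener--Hopf method, see \cite{Es}. The point here is that the matrix symbol factorises explicitly, without any positivity assumption.

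\begin{lemma}\label{WH}
For $\xi'\neq0$ there is $\Lambda(\xi')\in\End(V)$, with $\|\Lambda\|\leq C|\xi'|$ and $\Lambda-|\xi'|$ nilpotent, such that for all $s>0$
\[
\sigma_s(\xi)=|\xi|^{2s}\,W_s(\xi)^*\,\sigma_s(e_m)\,W_s(\xi),\qquad W_s(\xi)=\Big(1+\frac{\Lambda(\xi')-|\xi'|}{|\xi'|+i\xi_m}\Big)^s .
\]
The power is defined by the finite binomial series.
\end{lemma}
\begin{proof}
For $r>0$ and $x=(x',r)$, put
\[
P(r)=\frac2{c_\lambda}\int_{\mR^{m-1}}e^{-i\inner{x',\xi'}}\frac r{|x|^m}R(x)\,dx' .
\]
This function is bounded, and $P(0+)=1$ because $R$ integrates to $c_\lambda/2$ over a hemisphere. Let $n$ be a positive integer with $D_n$ elliptic, and let $\mathcal E$ be the space of polynomially bounded solutions of $\sigma_n(\xi',-i\D_r)u=0$ on $r>0$. Since $\det\sigma_n$ is a non-zero multiple of $|\xi|^{2n\dim V}$, this space has dimension $n\dim V$. It consists of polynomials multiplied by $e^{-|\xi'|r}$, and is stable under $\D_r$.

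For $0\leq j<n$, the function $x_m^{j+1}|x|^{-m}R(x)$ is the Kelvin transform of $x_m^{j+1}|x|^{2(n-j-1)}$, so it is annihilated by $D_n$. Thus $r^jP(r)v\in\mathcal E$. The first $n$ Taylor coefficients of these functions at $r=0$ form a triangular system. Hence they span $\mathcal E$, and the first $n$ Taylor coefficients of an element of $\mathcal E$ are arbitrary and determine it.

Put $\Lambda=-P'(0)$. The functions $r^{n-1}(P'+P\Lambda)v$ lie in $\mathcal E$ and vanish to order $n$, so they are zero. It follows that $P(r)=e^{-r\Lambda}$, that $\Lambda-|\xi'|$ is nilpotent, and that $\mathcal E=\ker(\D_r+\Lambda)^n$. The bound on $\Lambda$ follows from homogeneity and $\Or(m-1)$-equivariance.

Divide $\sigma_n(\xi',\tau)$ on the right by $(\Lambda+i\tau)^n$. The remainder has degree less than $n$ and annihilates $\mathcal E$, so it vanishes. Thus $\sigma_n=Q(\tau)(\Lambda+i\tau)^n$ for a matrix polynomial $Q$ of degree $n$. As $\sigma_n$ is Hermitian for real $\tau$,
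\[
(\Lambda^*-i\tau)^{-n}Q(\tau)=Q(\bar\tau)^*(\Lambda+i\tau)^{-n}.
\]
The left-hand side can only have a pole at $-i|\xi'|$, and the right-hand side only at $i|\xi'|$. Both tend to $\sigma_n(e_m)$ at infinity, so both are equal to this constant. This proves the formula for $s=n$. After division by $|\xi|^{2s}$, both sides of the formula are rational in $s$. They agree at all large integers, and hence everywhere.
\end{proof}

\begin{proposition}\label{apriori}
Let $s>0$ satisfy $\prod_ba_b(a_b-s)\neq0$, and put $s'=\max(s-1,0)$. Then
\[
\|u\|_{H^s}\leq C\big(\|D_su\|_{H^{-s}(B)}+\|u\|_{H^{s'}}\big)\qquad(u\in\wH^s(B)).
\]
\end{proposition}
\begin{proof}
First let $\Omega=\{x_m>0\}$ and $u\in\wH^s(\Omega)$. The functions $W_{\pm s}$ are mutually inverse, and are uniformly bounded and holomorphic for $\operatorname{Im}\xi_m<0$. By the Paley--Wiener theorem,
\[
\hat v=W_{-s}\,\sigma_s(e_m)^{-1}W_s\,\hat u
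\]
defines $v\in\wH^s(\Omega)$ with $\|v\|_{H^s}\leq C\|u\|_{H^s}$. By lemma \ref{WH},
\[
(2\pi)^m\inner{D_su,v}=\int|\xi|^{2s}|W_s\hat u|^2d\xi\geq C^{-1}\int|\xi|^{2s}|\hat u|^2d\xi .
\]
Therefore
\begin{equation}\label{half}
\|u\|_{H^s}\leq C\big(\|D_su\|_{H^{-s}(\Omega)}+\|u\|_{L^2}\big).
\end{equation}
By Euclidean invariance, this holds for every half-space.

Now let $u\in\mcC_c^\infty(B,V)$, which suffices by density. Fix $\zeta\in S^{m-1}$ and a real function $\chi\in\mcC_c^\infty(\mR^m\setminus\{\zeta\})$. The inversion with $c=\zeta$ and $\delta=1$ maps $B$ onto a half-space $\Omega$. The transform $\mcJ_s$ is an involution, and it is bounded in $H^s$ and $L^2$ on functions supported in a fixed compact subset of $\mR^m\setminus\{\zeta\}$. By theorem \ref{ops}(iii), it preserves the form $\inner{D_s\cdot,\cdot}$ on such functions.

Put $u_1=\mcJ_s(\chi u)$, and choose $\psi\in\mcC_c^\infty(\mR^m\setminus\{\zeta\})$ equal to $1$ near $\iota(\operatorname{supp}\chi)$. For $v\in\mcC_c^\infty(\Omega,V)$ we have
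\[
\inner{D_su_1,v}=\inner{D_su,\chi\mcJ_s(\psi v)}+\inner{[D_s,\chi]u,\mcJ_s(\psi v)}+\inner{D_su_1,(1-\psi)v}.
\]
The first term is at most $C\|D_su\|_{H^{-s}(B)}\|v\|_{H^s}$. The commutator is the sum of an operator of order $2s-1$ and a bounded operator on $L^2$, so the second term is at most $C\|u\|_{H^{s'}}\|v\|_{H^s}$. In the third term the supports are separated, and the kernel of $D_s$ is $O(|x|^{-m-2s})$ away from the origin. This term is therefore at most $C\|u\|_{L^2}\|v\|_{L^2}$.

Applying (\ref{half}) to $u_1$ gives the required bound for $\|\chi u\|_{H^s}$. Two such functions $\chi$, belonging to antipodal points $\zeta$, can be chosen with sum $1$ on $\overline B$, which completes the proof.
\end{proof}

\end{document}
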